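\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\usepackage{hyperref}

\begin{document}

\title[Higher formality of discriminantal arrangements]{A homological criterion for higher formality of discriminantal arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer and Brandt proved that the discriminantal arrangements of Manin and Schechtman are formal, and that the very generic ones are $3$-formal. We determine what happens in all higher orders. A condition on flats of rank two and three implies that a discriminantal arrangement is $p$-formal for every $p$; in particular, very generic discriminantal arrangements are totally formal. Without this condition nothing beyond formality survives: in degrees two and above, the homology which measures higher formality can be prescribed arbitrarily. For each $p$ we also find exactly the pairs $(n,k)$ such that every generic arrangement of $n$ hyperplanes in dimension $k$ has a $p$-formal discriminantal arrangement.
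\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\A$ be a central hyperplane arrangement over a field $\kk$. It is called \textit{formal} if the linear relations among its defining forms are generated by those with three terms. Falk and Randell~\cite{FR1} introduced this condition and showed that it is necessary for the complement of a complex arrangement to be aspherical, and Yuzvinsky~\cite{Yuz} showed that it is necessary for freeness. Brandt and Terao~\cite{BT} placed it at the start of a hierarchy. A formal arrangement is $3$-formal if the relations among its three-term relations are generated in flats of rank three, and so on; free arrangements are $p$-formal for every $p\ge 2$. In Tohaneanu's formulation~\cite{Toh}, there is a chain complex $\cR_\bullet(\A)$ with one summand $R(X)$ for each flat $X$, and $\A$ is $p$-formal exactly when $H_j(\cR_\bullet(\A))=0$ for $1\le j<p$. An arrangement is \textit{totally formal} if all of its localizations, including itself, are $p$-formal for every $p$. DiPasquale~\cite{DiP} proved that this holds whenever $\A$ admits a free multiplicity.

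Now let $a_1,\ldots,a_n$ be linear forms on $\kk^k$, where $n>k\ge 1$, any $k$ of which are independent. The vectors $t\in\kk^n$ for which some $k+1$ of the hyperplanes $a_i=t_i$ have a common point form a union of $\binom{n}{k+1}$ hyperplanes. This is the \textit{discriminantal arrangement} $\B$ of Manin and Schechtman~\cite{MS}; we say that it has \textit{type} $(n,k)$. For $k=1$ it is the braid arrangement. In general its intersection lattice depends on the forms $a_i$, as Falk~\cite{Falk} pointed out. The lattice of a \textit{very generic} discriminantal arrangement was conjectured by Bayer and Brandt~\cite{BB} and determined by Athanasiadis~\cite{Ath}.

Bayer and Brandt also began the study of formality in this family. They proved that every discriminantal arrangement is formal and that the very generic ones are $3$-formal (see~\cite{BB} and the survey~\cite{FR2}). This leaves two questions which, to our knowledge, have remained open. Are the very generic arrangements $p$-formal for $p\ge 4$? And does $3$-formality, like formality, hold for every choice of the $a_i$? In this paper we answer both, the first positively and the second negatively.

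Call a flat $X$ \textit{active} if $R(X)\neq 0$. The forms defining a flat $X$ of $\B$ involve at least $k+\rk X$ of the variables $t_1,\ldots,t_n$; the number of variables beyond this minimum is the \textit{excess} of $X$. Our main positive result needs information in ranks two and three only.

\begin{thm}[Criterion for formality of all orders]\label{thm:Criterion}
Let $\B$ be a discriminantal arrangement over any field. If every active flat of rank two or three has excess at most one, then $\B$ is $p$-formal for all $p\ge 2$. If $\B$ is very generic, then it is totally formal.
\end{thm}

In the opposite direction, the vanishing of $H_1$ proved by Bayer and Brandt is the only constraint on the homology of $\cR_\bullet(\B)$.

\begin{thm}\label{thm:Universal}
Let $\kk$ be infinite and let $b_2,b_3,\ldots$ be non-negative integers, almost all zero. There is a discriminantal arrangement $\B$ over $\kk$ with $\dim H_j(\cR_\bullet(\B))=b_j$ for all $j\ge 2$. In particular, for each $p\ge 2$ there is one which is $p$-formal but not $(p+1)$-formal.
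\end{thm}

We can also say exactly in which types each property can fail.

\begin{thm}\label{thm:Types}
Let $\kk$ be infinite, let $n>k\ge 1$, and let $p\ge 4$. All discriminantal arrangements of type $(n,k)$ over $\kk$ are
\begin{enumerate}
\item $3$-formal if and only if $k\le 4$ or $n-k\le 3$;
\item $p$-formal if and only if $k\le 2$, or $n-k\le 3$, or $(n,k)\in\{(7,3),(8,4)\}$;
\item totally formal if and only if $k=1$ or $n-k\le 3$.
\end{enumerate}
\end{thm}

We fix notation in \S~\ref{sec:Prelim}. In \S~\ref{sec:Criterion} we locate a Buchsbaum--Rim complex inside $\cR_\bullet(\B)$ and show that, modulo this complex, the flats of excess one cancel against those of excess zero. This gives the first statement of Theorem~\ref{thm:Criterion}. The second is proved in \S~\ref{sec:VeryGeneric}, along with a converse and a consequence for multi-arrangements. In \S~\ref{sec:Computing} we construct discriminantal arrangements whose homology is that of a pair of simplicial complexes, and in \S~\ref{sec:Failure} we deduce Theorems~\ref{thm:Universal} and~\ref{thm:Types}. A general position argument is deferred to Appendix~\ref{app:Realization}.

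\subsection{Examples}
In the following examples we view $a_1,\ldots,a_n$ as points of $\mathbb{P}^{k-1}$, and we label a hyperplane of $\B$ by the $k+1$ variables which occur in its equation.

\begin{exm}\label{ex:Falk}
Take six points in $\mathbb{P}^2$, no three collinear, such that the chords $a_1a_2$, $a_3a_4$, $a_5a_6$ are concurrent. Then the hyperplanes $1234$, $1256$, $3456$ meet in a flat of rank two and excess one. This is the phenomenon found by Falk~\cite{Falk}. By Corollary~\ref{cor:Three}, such flats never destroy $3$-formality, however many of them occur in a larger configuration.
\end{exm}

\begin{exm}\label{ex:Eight}
Take eight points in $\mathbb{P}^2$ lying in pairs on four concurrent lines. The six hyperplanes labeled by unions of two pairs form a braid arrangement of rank three. The corresponding flat is active and has excess two. We will see in \S~\ref{sec:Failure} that, for a suitable choice of the points, $\B$ is $3$-formal but not $4$-formal. So the hypothesis on flats of rank three in Theorem~\ref{thm:Criterion} cannot be dropped.
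\end{exm}

\begin{exm}\label{ex:Nine}
Take nine points in $\mathbb{P}^4$, divided into three triples which span planes through a common point. The three hyperplanes labeled by unions of two triples meet in a flat of rank two and excess two; flats of this kind were described by Libgober and Settepanella~\cite{LS}. For a suitable choice of the points, $\B$ is not $3$-formal. By Theorem~\ref{thm:Types} there is no such example with $n\le 8$.
\end{exm}

\section{Preliminaries}\label{sec:Prelim}
We identify a flat of a central arrangement $\A$ with the span of the defining forms which vanish on it. Thus a \textit{flat} is a space of linear forms spanned by defining forms of $\A$, its rank is its dimension, and flats are ordered by inclusion. All flats will be non-zero. We write $L_j(\A)$ for the set of flats of rank $j$. Flats of rank one and two are \textit{points} and \textit{lines}, and a line is \textit{multiple} if it contains at least three points. The localization $\A_X$ consists of the hyperplanes whose forms lie in $X$.

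\begin{defn}[\cite{BT,Toh}]\label{defn:Complex}
Let $\cR_0(\A)$ be the span of all the defining forms, and for $j\ge 1$ put
\[
\cR_j(\A)=\bigoplus_{X\in L_j(\A)}R(X).
\]
Here $R(X)=X$ if $X$ is a point, and for $\rk X=j\ge 2$ we define recursively
\[
R(X)=\ker\bigl(\partial:\cR_{j-1}(\A_X)\to\cR_{j-2}(\A_X)\bigr).
\]
The differential $\partial:\cR_j(\A)\to\cR_{j-1}(\A)$ is the sum of the inclusions $R(X)\subset\cR_{j-1}(\A)$. The arrangement is \textit{$p$-formal} if $H_j(\cR_\bullet(\A))=0$ for $1\le j\le p-1$.
\end{defn}

This agrees with the original definition of $p$-formality by~\cite[Lemma~2.5]{Toh}. The space $R(X)$ depends only on the points contained in $X$, and $\cR_\bullet(\A_X)$ is a subcomplex of $\cR_\bullet(\A)$. The active lines are the multiple lines. By construction,
\begin{equation}\label{eq:Top}
H_j(\cR_\bullet(\A_X))=0\qquad\text{for } j=0 \text{ and for } j\ge \rk X-1.
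\end{equation}

If $\rk X=j\ge 2$, an element $\xi\in R(X)$ has components $\xi_Y\in R(Y)$, indexed by the flats $Y\subset X$ of rank $j-1$. Let $\Supp(\xi)$ be the set of those $Y$ for which $\xi_Y\neq 0$. All of them are active.

\begin{lem}\label{lem:Support}
Let $\rk X=j\ge 2$ and $0\neq\xi\in R(X)$.
\begin{enumerate}
\item The flats in $\Supp(\xi)$ span $X$.
\item If $j\ge 3$, $Y\in\Supp(\xi)$ and $U\in\Supp(\xi_Y)$, then there is $Y'\in\Supp(\xi)$ with $Y+Y'=X$ and $Y\cap Y'=U$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\sum_Y\partial\xi_Y=0$ and $\partial$ is injective on each $R(Y)$. So $\Supp(\xi)$ has at least two members, each of codimension one in $X$. This proves (1). For (2), the component of $\partial\xi_Y$ in $R(U)$ has to be canceled, so $U$ lies in a second member $Y'$ of $\Supp(\xi)$. The two equalities follow by counting dimensions.
\end{proof}

For a finite set $V$ and $\sigma\subset V$, let $W_\sigma\subset\kk^V$ be the space of vectors which are supported in $\sigma$ and have coordinate sum zero. The points of the graphic arrangement $\A_G$ of a graph $G$ on $V$ are the spaces $W_\sigma$, where $\sigma$ is an edge.

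\begin{lem}[{\cite[Lemma~3.1]{Toh}}]\label{lem:Graphic}
The active flats of $\A_G$ are the spaces $W_\sigma$, where $\sigma$ is a clique with at least two vertices. In positive degrees $\cR_\bullet(\A_G)$ is the simplicial chain complex of the clique complex of $G$, with $R(W_\sigma)$ spanned by $\sigma$.
\end{lem}
\begin{proof}
Let $\rk X=j\ge 2$ and assume the statement in lower ranks. Then $R(X)$ is the space of $(j-1)$-cycles in the clique complex of the graph formed by the edges in $X$. Each component of this graph has at most $j+1$ vertices, so a non-zero cycle must be a multiple of the boundary of a $j$-simplex $\sigma$. Such a cycle exists exactly when $\sigma$ is a clique and $X=W_\sigma$.
\end{proof}

From now on $\B$ is the discriminantal arrangement of $a_1,\ldots,a_n$, and $r=n-k$. We regard $z\in\kk^n$ as the linear form $\sum z_it_i$. For $S\subset[n]=\{1,\ldots,n\}$ put
\[
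Z_S=\Bigl\{z\in\kk^n: \sum_i z_ia_i=0\text{ and } z_i=0\text{ for } i\notin S\Bigr\},\qquad Z=Z_{[n]}.
\]
Then $\dim Z_S=\max(|S|-k,0)$. If $|I|=k+1$, then $Z_I$ is spanned by a form $\alpha_I$ with support exactly $I$; by Cramer's rule we may take its coefficients to be the signed maximal minors of $(a_i)_{i\in I}$. The $\alpha_I$ are the defining forms of $\B$. For $|S|>k$, the space $Z_S$ is spanned by the $\alpha_I$ with $I\subset S$, so it is a flat. We call such flats \textit{standard}. The localization at $Z_S$ is the discriminantal arrangement of $(a_i)_{i\in S}$, and we denote it by $\B_S$.

For a flat $X$, let $S(X)$ be the union of the supports of its elements. Then $Z_{S(X)}$ is the smallest standard flat containing $X$. So the excess
\[
e(X)=|S(X)|-k-\rk X
\]
is non-negative, and it vanishes exactly when $X$ is standard.

\begin{lem}\label{lem:Excess}
Let $X,Y,Y'$ be flats of $\B$.
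\begin{enumerate}
\item If $U=Y\cap Y'$ is a flat, then $e(Y+Y')\le e(Y)+e(Y')-e(U)$.
\item If $Y$ and $Y'$ are standard and $Y\cap Y'\neq 0$, then $Y+Y'$ is standard.
\item If $X$ is a line, then the sets $S(X)\setminus I$, for $\alpha_I\in X$, are pairwise disjoint and have $e(X)+1$ elements each. If $X$ is multiple, then $2e(X)+1\le k$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), use $S(Y+Y')=S(Y)\cup S(Y')$, $S(U)\subset S(Y)\cap S(Y')$, and $\rk(Y+Y')=\rk Y+\rk Y'-\rk U$. Statement (2) follows from (1), since $Z_S\cap Z_{S'}=Z_{S\cap S'}$. For (3), the coordinate $z_i$ with $i\in S(X)$ is a non-zero linear function on $X$, so it vanishes on at most one point of $X$. Also $|S(X)|=k+2+e(X)$. If $X$ has three points, then $3(e(X)+1)\le k+2+e(X)$.
\end{proof}

\section{The homological criterion}\label{sec:Criterion}
In this section we prove the first statement of Theorem~\ref{thm:Criterion}. We begin with the part of $\cR_\bullet(\B)$ which is present for every choice of the $a_i$. It is the Buchsbaum--Rim complex~\cite{BR} of the map $z\mapsto\sum z_ia_i$, and we recall why it is exact.

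\begin{lem}\label{lem:BR}
There are subspaces $C_T\subset R(Z_T)$, for $|T|>k$, with $C_T=Z_T$ when $|T|=k+1$, such that for every $S$ with $|S|>k$ the spaces
\[
\cC_0(S)=Z_S,\qquad \cC_j(S)=\bigoplus_{T\subset S,\ |T|=k+j}C_T\quad (j\ge 1)
\]
form an exact subcomplex $\cC_\bullet(S)$ of $\cR_\bullet(\B_S)$.
\end{lem}
\begin{proof}
Let $P=\kk[x_1,\ldots,x_k]$, so that $a_i\in P_1$, and let $E=\bigoplus_d P_d^*$ be the graded dual of $P$. Consider the Koszul complex $\Lambda^\bullet\kk^S\otimes E$ on the forms $(a_i)_{i\in S}$. Choose a splitting $\kk^S=M\oplus Z_S$, so that $M$ maps isomorphically onto $P_1$. The Koszul complex is the tensor product of $\Lambda^\bullet M\otimes E$ with $\Lambda^\bullet Z_S$, the latter having zero differential. The first factor is dual to the Koszul resolution of $\kk$, so its only homology is $\Lambda^kM\otimes P_0^*$. Therefore the strand
\[
\cdots\to\Lambda^{k+3}\kk^S\otimes P_2^*\to\Lambda^{k+2}\kk^S\otimes P_1^*\to\Lambda^{k+1}\kk^S
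\]
is exact except at its last term, where the cokernel has dimension $\dim Z_S$.

Contraction with the $k$-form pulled back from the determinant on $P_1$ gives a surjection $\Lambda^{k+1}\kk^S\to Z_S$, which sends the basis vector $e_I$ to $\pm\alpha_I$. It kills the summands $\Lambda^qM\otimes\Lambda^{k+1-q}Z_S$ with $q<k$, and these contain all boundaries. Appending this map to the strand thus gives an exact complex $\cC_\bullet(S)$. It has the stated form, with $C_T=e_T\otimes P^*_{|T|-k-1}$, and it is compatible with inclusions of subsets.

It remains to embed $C_T$ in $R(Z_T)$. For $|T|=k+1$ we use the contraction above. Let $|T|=k+j$ with $j\ge 2$. Since $C_T$ is the top term of the exact complex $\cC_\bullet(T)$, the differential maps it injectively into the cycles of $\cC_{j-1}(T)$. By induction these are cycles of $\cR_{j-1}(\B_T)$, that is, elements of $R(Z_T)$. The resulting embeddings commute with the differentials by construction.
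\end{proof}

Since $\cC_1([n])=\cR_1(\B)$, we recover the theorem of Bayer and Brandt that $\B$ is formal. One more step gives $3$-formality in many cases.

\begin{cor}\label{cor:Three}
If every multiple line of $\B$ has excess at most one, then $\B$ is $3$-formal. This is always the case if $k\le 4$.
\end{cor}
\begin{proof}
Let $X$ be a multiple line, $S=S(X)$ and $\rho\in R(X)$. By Lemma~\ref{lem:BR} there is $c\in\cC_2(S)$ with $\partial c=\partial\rho$. As $\B_S$ has rank at most three, \eqref{eq:Top} shows that $\rho-c$ is a boundary. So every $2$-cycle of $\cR_\bullet(\B)$ is homologous to a cycle of the exact complex $\cC_\bullet([n])$. The last statement follows from Lemma~\ref{lem:Excess}(3).
\end{proof}

Let $\cR'_\bullet\subset\cR_\bullet(\B)$ be the sum of $\cR_0(\B)$ and of all the summands $R(X)$ with $e(X)\le 1$. It need not be a subcomplex, because the excess of a flat can be smaller than that of a flat it contains.

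\begin{prop}\label{prop:Cancel}
If $\cR'_\bullet$ is a subcomplex of $\cR_\bullet(\B)$, then it is exact.
\end{prop}
\begin{proof}
For $|S|>k$ put $\cR'_\bullet(S)=\cR'_\bullet\cap\cR_\bullet(\B_S)$. This complex contains $\cC_\bullet(S)$, so it has the same homology as $\cR'_\bullet(S)/\cC_\bullet(S)$. The quotient vanishes in degrees zero and one. Filter it by the number $|S(X)|$. Since $Y\subset X$ implies $S(Y)\subset S(X)$, this is a filtration by subcomplexes, and the associated graded complex is a direct sum of complexes $\cG^T$, for $T\subset S$ with $|T|>k$. Here $\cG^T$ collects the flats with $S(X)=T$ and does not depend on $S$. It has the form
\[
R(Z_T)/C_T\longrightarrow\bigoplus_{S(X)=T,\ e(X)=1}R(X),
\]
with terms in degrees $|T|-k$ and $|T|-k-1$. It suffices to prove that every $\cG^S$ is exact, and we use induction on $j=|S|-k$.

If $j=1$, then $\cG^S=0$. Let $j\ge 2$. By induction $\cG^T$ is exact for $T\subsetneq S$, so $\cG^S$ has the same homology as $\cR'_\bullet(S)$. Every flat of rank $j$ or $j-1$ inside $Z_S$ has excess at most one. Hence the subcomplex $\cR'_\bullet(S)$ coincides with $\cR_\bullet(\B_S)$ in degrees $j-1$ and above, and by~\eqref{eq:Top} it has no homology in these degrees. Since $\cG^S$ vanishes in all lower degrees, it is exact.
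\end{proof}

Next we show that the first active flat of excess at least two, if there is one, appears in low rank.

\begin{prop}\label{prop:Stable}
\leavevmode
\begin{enumerate}
\item If every multiple line of $\B$ is standard, then every active flat is standard.
\item If every active flat of rank two or three has excess at most one, then so does every active flat.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:Support}, an active flat of rank at least three is the sum of two smaller active flats with non-zero intersection. So (1) follows by induction from Lemma~\ref{lem:Excess}(2).

For (2), suppose that $X$ is an active flat of minimal rank with $e(X)\ge 2$. Then $\rk X\ge 4$. Choose $0\neq\xi\in R(X)$ and $Y\in\Supp(\xi)$. For any $U\in\Supp(\xi_Y)$, take $Y'$ as in Lemma~\ref{lem:Support}(2). Lemma~\ref{lem:Excess}(1) gives
\[
2\le e(X)\le e(Y)+e(Y')-e(U).
\]
By minimality $e(Y),e(Y')\le 1$. Hence $e(Y)=1$, and every $U\in\Supp(\xi_Y)$ is standard. But $\rk Y\ge 3$, so Lemma~\ref{lem:Support}(2) applies to $\xi_Y$ as well. It expresses $Y$ as a sum of two members of $\Supp(\xi_Y)$ with non-zero intersection. Then $Y$ is standard by Lemma~\ref{lem:Excess}(2), a contradiction.
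\end{proof}

\begin{proof}[Proof of the first statement of Theorem~\ref{thm:Criterion}]
By Proposition~\ref{prop:Stable}(2) we have $\cR'_\bullet=\cR_\bullet(\B)$. This complex is exact by Proposition~\ref{prop:Cancel}.
\end{proof}

\begin{cor}\label{cor:StandardLines}
If every multiple line of $\B$ is standard, then $\B$ is $p$-formal for all $p\ge 2$. This is always the case if $k\le 2$.
\end{cor}
\begin{proof}
Combine the statement just proved with Proposition~\ref{prop:Stable}(1) and Lemma~\ref{lem:Excess}(3).
\end{proof}

\section{Very generic arrangements and total formality}\label{sec:VeryGeneric}
We call $\B$ \textit{very generic} if every set of the forms $\alpha_I$ has the same rank as it does when the coefficients of the $a_i$ are independent indeterminates over $\kk$. This is a Zariski open condition. By Lemma~\ref{lem:Excess}(2), the maximal standard flats contained in a flat $X$ meet pairwise in zero. We call them the \textit{blocks} of $X$. Each point of $X$ lies in exactly one block, so the blocks span $X$.

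The following result completes the proof of Theorem~\ref{thm:Criterion}. The equivalence of (1) and (2) is essentially Athanasiadis' description of the very generic lattice~\cite{Ath}; we give a proof which is valid over any field.

\begin{thm}\label{thm:VeryGeneric}
For a discriminantal arrangement $\B$, the following are equivalent.
\begin{enumerate}
\item $\B$ is very generic.
\item Every flat is the direct sum of its blocks.
\item $\B$ is totally formal and all of its multiple lines are standard.
\end{enumerate}
\end{thm}
\begin{proof}
Throughout, $X$ denotes a flat with blocks $Z_{S_1},\ldots,Z_{S_m}$.

$(2)\Leftrightarrow(3)$. The blocks of a non-standard line are its points, so under (2) such a line has only two points. We may therefore assume that all multiple lines are standard. By Proposition~\ref{prop:Stable}(1), every active flat inside $X$ lies in exactly one block. Hence $\cR_\bullet(\B_X)$ agrees with $\bigoplus_q\cR_\bullet(\B_{S_q})$ in positive degrees. Each of these summands is exact by Corollary~\ref{cor:StandardLines}. It follows that $H_j(\cR_\bullet(\B_X))=0$ for $j\ge 2$, while
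\[
H_1(\cR_\bullet(\B_X))\cong\ker\Bigl(\bigoplus_q Z_{S_q}\to X\Bigr).
\]
This gives the equivalence.

$(2)\Rightarrow(1)$. Consider a set of forms $\alpha_I$ with span $X$. Its rank is $\sum_q(|S_q|-k)$. Each $I$ lies in some $S_q$, so this number also bounds the rank for indeterminate coefficients. As rank cannot increase under specialization, the two ranks are equal.

$(1)\Rightarrow(2)$. Suppose that $\sum_q z_q=0$, where the $z_q\in Z_{S_q}$ are not all zero. Choose such a relation with as few non-zero terms as possible, say with $z_1,z_2\neq 0$. Writing each $z_q$ as a combination of the $\alpha_I$ with $I\subset S_q$, we obtain a relation among the forms $\alpha_I\in X$.

Fix $i\in[n]$ and a linear form $b$ on $\kk^k$, and replace $a_i$ by $a_i+\epsilon b$ over $\kk[\epsilon]/(\epsilon^2)$. The coefficient matrix of the deformed forms $\alpha_I$, for $\alpha_I\in X$, has an invertible minor of size $\rk X$. By (1), all of its larger minors vanish. So our relation lifts to the deformed forms. Collecting terms by blocks, we get vectors $z_q+\epsilon z'_q$ which sum to zero, such that the $q$th is a relation among the deformed $a_l$ with support in $S_q$. Taking coefficients of $\epsilon$,
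\[
\sum_q z'_q=0\qquad\text{and}\qquad\sum_{l\in S_q}z'_{q,l}\,a_l=-z_{q,i}\,b.
\]

Let $t\in\kk^n$ be a vector on which all forms in $X$ vanish. Since $Z_{S_q}$ vanishes on $t$, there is a unique $y_q\in\kk^k$ with $t_l=a_l(y_q)$ for all $l\in S_q$. Evaluating $\sum_q z'_q$ on $t$ gives $\sum_q z_{q,i}\,b(y_q)=0$. This holds for every $i$, so $\sum_q b(y_q)z_q=0$, and thus
\[
\sum_q\bigl(b(y_q)-b(y_1)\bigr)z_q=0.
\]
By minimality, $b(y_2)=b(y_1)$. As $b$ and $t$ were arbitrary, $y_1=y_2$ for every such $t$. Then all forms in $Z_{S_1\cup S_2}$ vanish on every such $t$, so $Z_{S_1\cup S_2}\subset X$. This contradicts the maximality of the blocks.
\end{proof}

Recall that an arrangement is \textit{totally non-free} if no assignment of positive multiplicities to its hyperplanes gives a free multi-arrangement. An arrangement which is not totally formal is totally non-free~\cite[Corollary~4.10]{DiP}. Theorem~\ref{thm:VeryGeneric} therefore has the following consequence.

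\begin{cor}\label{cor:NonFree}
Suppose that all multiple lines of $\B$ are standard, as happens when $k=2$. If $\B$ is not very generic, then it is totally non-free, although it is $p$-formal for all $p\ge 2$.
\end{cor}

\section{Computing the homology}\label{sec:Computing}
In the rest of the paper $\kk$ is infinite. To produce non-zero homology we place a graphic arrangement inside a discriminantal arrangement, controlling the excess of its flats and allowing no other non-standard multiple lines. The tool for this is the next lemma, which is proved in Appendix~\ref{app:Realization}.

\begin{lem}\label{lem:Realization}
Let $n>r\ge 1$, let $W$ be a vector space of dimension at most $r$, and let $W_1,\ldots,W_n\subset W$ be subspaces such that
\begin{equation}\label{eq:Rado}
\dim\bigcap_{i\in J}W_i\le\max(r-|J|,0)\qquad\text{for all }\emptyset\neq J\subset[n].
\end{equation}
For $0\neq w\in W$ put $F(w)=\{i:w\in W_i\}$ and $W(w)=W\cap\bigcap_{i\in F(w)}W_i$. Then there are a discriminantal arrangement $\B$ of type $(n,n-r)$ and an embedding $W\subset Z$ with the following properties.
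\begin{enumerate}
\item If $|F(w)|=r-1$, then $w$ spans a point of $\B$, with support $[n]\setminus F(w)$.
\item If $w\in W$ spans a point of $\B$, then $|F(w)|+\dim W(w)\ge r$.
\item Every non-standard multiple line of $\B$ is contained in $W$.
\end{enumerate}
\end{lem}

\begin{defn}\label{defn:Admissible}
Let $G$ be a graph on a set $V$ with $|V|\ge 3$, and let $\Gamma$ be its clique complex. Given $n>r$ and a list $A_1,\ldots,A_n$ of subsets of $V$, with repetitions allowed, put $f(\sigma)=\#\{i:\sigma\subset A_i\}$. Let $\Gamma_0\subset\Gamma$ consist of the vertices, the edges, and the larger cliques $\sigma$ with $f(\sigma)=r-|\sigma|$. The list is \textit{$r$-admissible} if
\begin{itemize}
\item $f(\sigma)=r-1$ for every edge $\sigma$,
\item $f(\sigma)\le r-|\sigma|$ for every other $\sigma\subset V$ with $|\sigma|\ge 2$, and
\item $\Gamma_0$ is a subcomplex of $\Gamma$.
\end{itemize}
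\end{defn}

\begin{thm}\label{thm:Pair}
For every $r$-admissible list $A_1,\ldots,A_n$ there is a discriminantal arrangement $\B$ of type $(n,n-r)$ with
\[
H_j(\cR_\bullet(\B))\cong H_j(\Gamma,\Gamma_0;\kk)\qquad\text{for all } j.
\]
\end{thm}
\begin{proof}
In the notation of Lemma~\ref{lem:Graphic}, put $W=W_V$ and $W_i=W_{A_i}$. Since $0\le f(V)\le r-|V|$, we have $\dim W<r$. For $J\neq\emptyset$ we have $\bigcap_{i\in J}W_i=W_\sigma$, where $\sigma=\bigcap_{i\in J}A_i$. This space is zero if $|\sigma|\le 1$. Otherwise its dimension is $|\sigma|-1\le r-f(\sigma)\le r-|J|$. So~\eqref{eq:Rado} holds, and we take $\B$ from Lemma~\ref{lem:Realization}.

We first identify the points in $W$. By property (1) of the lemma, $W_\sigma$ is a point for each edge $\sigma$, with support $\{i:\sigma\not\subset A_i\}$. Suppose that the support of $0\neq w\in W$, as a subset of $V$, is not an edge. Put $\tau=V\cap\bigcap_{i\in F(w)}A_i$. Then $\tau$ contains the support of $w$, so it has at least two elements and is not an edge. Also $f(\tau)=|F(w)|$ and $W(w)=W_\tau$. Thus
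\[
|F(w)|+\dim W(w)=f(\tau)+|\tau|-1<r,
\]
and $w$ does not span a point, by property (2). Hence the points of $\B$ in $W$ form the graphic arrangement of $G$. By Lemma~\ref{lem:Graphic}, the active flats contained in $W$ are the $W_\sigma$ with $\sigma$ a clique and $|\sigma|\ge 2$. For these, $S(W_\sigma)=\{i:\sigma\not\subset A_i\}$, and so
\begin{equation}\label{eq:CliqueExcess}
e(W_\sigma)=r-f(\sigma)-|\sigma|+1.
\end{equation}
In particular, no active flat of rank at least two inside $W$ is standard, and $e(W_\sigma)\le 1$ if and only if $\sigma\in\Gamma_0$.

Next we claim that every non-standard active flat $X$ is contained in $W$. For lines this is property (3). Let $\rk X\ge 3$, assume the claim in lower ranks, and choose $0\neq\xi\in R(X)$. Suppose that some $Y\in\Supp(\xi)$ is standard. For $U\in\Supp(\xi_Y)$, take $Y'$ as in Lemma~\ref{lem:Support}(2). Since $X=Y+Y'$ is not standard, neither is $Y'$, by Lemma~\ref{lem:Excess}(2). By induction $U\subset Y'\subset W$. The flats $U$ span $Y$, so $Y$ is a standard active flat of rank at least two inside $W$, which we have just excluded. Therefore every member of $\Supp(\xi)$ is non-standard, and so lies in $W$. These flats span $X$, and the claim follows.

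We can now check that $\cR'_\bullet$ is a subcomplex. The differential maps $R(Z_S)$ into the summands indexed by flats of codimension one in $Z_S$, all of which have excess at most one. By the claim and~\eqref{eq:CliqueExcess}, every other non-zero summand of $\cR'_\bullet$ in positive degree is $R(W_\sigma)$ for some $\sigma\in\Gamma_0$. It is mapped into the summands indexed by the facets of $\sigma$, which lie in $\Gamma_0$. By Proposition~\ref{prop:Cancel}, $\cR'_\bullet$ is exact. Finally, by the claim and Lemma~\ref{lem:Graphic}, the quotient $\cR_\bullet(\B)/\cR'_\bullet$ is the simplicial chain complex of the pair $(\Gamma,\Gamma_0)$.
\end{proof}

\section{Failure of higher formality}\label{sec:Failure}
We now apply Theorem~\ref{thm:Pair}, first to suspensions and then to two small complete graphs.

\begin{proof}[Proof of Theorem~\ref{thm:Universal}]
For $j\ge 2$, the boundary of the $j$-dimensional cross-polytope is a flag $(j-1)$-sphere whose graph has a Hamiltonian path. Take an edge together with $b_j$ copies of this sphere for each $j$, and string them together, identifying the last vertex of each Hamiltonian path with the first vertex of the next. We obtain a flag complex $\Delta$ with a Hamiltonian path $Q=d_1d_2\cdots d_N$, where $N\ge 2$, such that $\dim\widetilde H_{j-1}(\Delta;\kk)=b_j$ for all $j\ge 2$.

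Let $G$ be obtained from the graph of $\Delta$ by adding two non-adjacent vertices $o,o'$, each joined to every $d_i$. Its clique complex $\Gamma$ is the suspension of $\Delta$. Let $V$ be the vertex set of $G$, and consider the sets
\[
V\setminus\{o'\}\qquad\text{and}\qquad\{o',d_i,d_{i+1}\}\quad(1\le i<N).
\]
Each edge of $G$ lies in one or two of them, and any other subset of $V$ with at least two elements lies in at most one. Add to this collection each edge which lies in only one, and call the result $\cF$. Write $m(\sigma)$ for the number of members of $\cF$ which contain $\sigma$. Then $m(\sigma)=2$ for edges, and $m(\sigma)\le 1$ for all other $\sigma$ with $|\sigma|\ge 2$.

Put $r=|V|+1$. Let $A_1,\ldots,A_n$ list the members of $\cF$, followed by the sets $V\setminus\{v\}$ for all $v\in V$. Then $n>r$ and
\[
f(\sigma)=|V|-|\sigma|+m(\sigma)=r-|\sigma|+m(\sigma)-1.
\]
So the first two conditions of Definition~\ref{defn:Admissible} hold, and $\Gamma_0$ consists of the cliques which lie in a member of $\cF$. That is,
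\[
\Gamma_0=(o*\Delta)\cup(o'*Q).
\]
This is a subcomplex, so the list is $r$-admissible. It is the union of two cones which meet in the path $Q$, so it is contractible. Theorem~\ref{thm:Pair} gives a discriminantal arrangement with
\[
H_j(\cR_\bullet(\B))\cong H_j(\Gamma,\Gamma_0;\kk)\cong\widetilde H_{j-1}(\Delta;\kk).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Types}]
We first show that the stated conditions are sufficient. If $r\le 3$, then $\B$ is totally formal by~\eqref{eq:Top}, since it is formal. If $k=1$, then $\B$ is the braid arrangement up to rescaling the variables, so it is very generic and Theorem~\ref{thm:VeryGeneric} applies. If $k\le 2$, then $\B$ is $p$-formal by Corollary~\ref{cor:StandardLines}. If $k\le 4$, then $\B$ is $3$-formal by Corollary~\ref{cor:Three}; when in addition $r=4$, it is $p$-formal by~\eqref{eq:Top}. Three constructions cover all of the remaining cases.

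\textit{Suppose that $k\ge 5$ and $r\ge 4$.} Let $G$ be a triangle. List $V$ with multiplicity $r-4$, each edge with multiplicity three, and the empty set with multiplicity $k-5$. This is an $r$-admissible list of length $n$, and $\Gamma_0$ is the boundary of the $2$-simplex $\Gamma$. Theorem~\ref{thm:Pair} gives an arrangement of type $(n,k)$ with $H_2(\cR_\bullet(\B))\cong\kk$. It is not $3$-formal.

\textit{Suppose that $k\ge 3$ and $r\ge 5$.} Let $G$ be the complete graph on four vertices. List $V$ with multiplicity $r-5$, each triangle with multiplicity two, and the empty set with multiplicity $k-3$. The values of $f$ on edges, on triangles and on $V$ are $r-1$, $r-3$ and $r-5$. So this is an $r$-admissible list of length $n$, and $\Gamma_0$ is the boundary of the $3$-simplex $\Gamma$. We obtain an arrangement of type $(n,k)$ which is $3$-formal but not $4$-formal.

\textit{Suppose that $k\ge 2$ and $r\ge 4$.} Let $W=\kk^3$, and choose $w_1,\ldots,w_4\in W$, any three of them independent. Let the list $W_1,\ldots,W_n$ consist of $r-4$ copies of $W$, the six subspaces spanned by pairs of the $w_q$, and $k-2$ copies of zero. Each $w_q$ lies in exactly three of the six subspaces. A vector $w$ which is not a multiple of any $w_q$ lies in $s\le 2$ of them, and
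\[
|F(w)|+\dim W(w)=(r-4+s)+(3-s)<r.
\]
A subspace of $W$ of dimension $3$, $2$ or $1$ lies in at most $r-4$, $r-3$ or $r-1$ members of the list, respectively, so~\eqref{eq:Rado} holds. By Lemma~\ref{lem:Realization}, there is an arrangement $\B$ of type $(n,k)$ in which $W$ is a flat whose only points are spanned by $w_1,\ldots,w_4$. These four forms are dependent but satisfy no three-term relation. So $\B_W$ is not formal, and $\B$ is not totally formal.
\end{proof}

\begin{exm}[Examples~\ref{ex:Eight} and~\ref{ex:Nine}, continued]
The smallest cases of the first two constructions have types $(9,5)$ and $(8,3)$. In both, every $A_i$ has the form $V\setminus\{v\}$, so $[n]$ is partitioned into sets $P_v$: three triples in the first case and four pairs in the second. For $i\in P_v$, the coordinate $z_i$ restricts on $W\subset\kk^V$ to a non-zero multiple of the coordinate indexed by $v$. Hence there are vectors $c_v$ with support $P_v$ such that the edge $uv$ corresponds to $c_u-c_v\in Z$. The form $\sum_{i\in P_v}c_{v,i}a_i$ is therefore independent of $v$. It is the common point of the three planes in Example~\ref{ex:Nine}, or of the four lines in Example~\ref{ex:Eight}.
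\end{exm}

\begin{remark}
All of these constructions can be carried out over $\mathbb{Q}$. None of the three arrangements in the last proof is totally formal, so each is totally non-free by~\cite[Corollary~4.10]{DiP}.
\end{remark}

\section{Concluding remarks}
In the proof of Theorem~\ref{thm:Universal}, the dimension $k$ grows with the degree in which homology is prescribed. On the other hand there is no homology at all for $k\le 2$, and $H_3$ can be non-zero already for $k=3$.

\begin{ques}
Is there a fixed $k$ such that, for every $p\ge 3$, some discriminantal arrangement of type $(n,k)$ is $p$-formal but not $(p+1)$-formal?
\end{ques}

Theorem~\ref{thm:VeryGeneric} shows that formality, of any order and on any localization, gives no obstruction to free multiplicities in the very generic case. Our methods do not decide the following.

\begin{ques}
Let $k\ge 2$ and $n-k\ge 3$. Can a very generic discriminantal arrangement of type $(n,k)$ admit a free multiplicity?
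\end{ques}

\appendix

\section{Discriminantal arrangements with prescribed incidences}\label{app:Realization}
Here we prove Lemma~\ref{lem:Realization}. Following Falk~\cite{Falk}, we describe a discriminantal arrangement through the Gale dual of its base. We also use Rado's theorem~\cite{Rado}: one can choose linearly independent vectors, one from each of the subspaces $E_1,\ldots,E_m$ of a vector space, if and only if $\dim\sum_{i\in J}E_i\ge|J|$ for all $J\subset[m]$.

\begin{proof}[Proof of Lemma~\ref{lem:Realization}]
Embed $W$ in $\kk^r$. Let $\Pi=\prod_iW_i^\perp$ be the affine space of tuples $h=(h_1,\ldots,h_n)$ of linear forms on $\kk^r$ with $h_i(W_i)=0$. Let $\Omega\subset\Pi$ be the open set on which any $r$ of the $h_i$ are independent. By~\eqref{eq:Rado} and Rado's theorem, $\Omega$ is a finite intersection of non-empty open sets, so it is dense.

For $h\in\Omega$, identify $\kk^r$ with a subspace $Z\subset\kk^n$ by $w\mapsto(h_i(w))_i$. Put $k=n-r$, and let $a_1,\ldots,a_n$ be the images of the standard basis vectors in $\kk^n/Z\cong(\kk^k)^*$. Then $Z$ is the space of relations among the $a_i$. A non-zero vector of $Z$ has at most $r-1$ vanishing coordinates, so any $k$ of the $a_i$ are independent. We thus have a discriminantal arrangement, and its points are spanned by the vectors killed by exactly $r-1$ of the $h_i$. Property (1) follows for every $h\in\Omega$. We show that (2) and (3) hold outside finitely many proper closed subsets of $\Omega$. This suffices because $\kk$ is infinite.

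For (2), fix $F,J\subset[n]$ such that $W'=W\cap\bigcap_{i\in F}W_i$ satisfies $1\le\dim W'\le|J|$. Consider the pairs $([w],h)\in\mathbb{P}(W')\times\Pi$ with $w\notin W_i$ and $h_i(w)=0$ for all $i\in J$. For fixed $w$ these are $|J|$ independent linear conditions on $h$. So the pairs form a variety of dimension at most
\[
\dim W'-1+\dim\Pi-|J|<\dim\Pi,
\]
and its projection to $\Pi$ is not dense. Choose $h$ outside the closures of all these projections. Then any $0\neq w\in W$ is killed by at most $\dim W(w)-1$ of the forms $h_i$ with $i\notin F(w)$. If $w$ spans a point, this gives $r-1\le|F(w)|+\dim W(w)-1$, which is (2).

For (3), note that linear dependence of three given forms $\alpha_{I_1},\alpha_{I_2},\alpha_{I_3}$ is a closed condition on $\Omega$. So we may choose $h$ such that any triple which is dependent at $h$ is dependent on all of $\Omega$. Let $X$ be a non-standard multiple line for this $h$, and let $w_1,w_2,w_3\in\kk^r$ span three of its points, with supports $I_1,I_2,I_3$. By Lemma~\ref{lem:Excess}(3) there are distinct indices $i,i'\in S(X)\setminus I_1$, and both lie in $I_2\cap I_3$.

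Suppose that $w_1\notin W_i$. Choose $g\in W_i^\perp$ with $g(w_1)\neq 0$, and replace $h_i$ by $h_i+cg$, where $c\neq 0$ is such that the new tuple lies in $\Omega$. The points with supports $I_2$ and $I_3$ are cut out by forms other than $h_i$, so they do not move. The new point with support $I_1$ therefore still lies in $X$. It is also killed by $h_{i'}$, so it equals $X\cap\ker h_{i'}=\kk w_1$. But it has to be killed by $h_i+cg$, and $w_1$ is not. This contradiction shows that $w_1\in W_i\subset W$. By symmetry $w_2\in W$, and so $X\subset W$.
\end{proof}

\end{document}
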